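\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\mb}{\mathbb}
\newcommand{\dra}{\dashrightarrow}
\DeclareMathOperator{\GK}{GK}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\HB}{H}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divi}{div}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{standing-hypothesis}[equation]{Standing Hypothesis}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}

\begin{document}

\title{Lefschetz numbers and the Dixmier-Moeglin equivalence for twisted homogeneous coordinate rings}
\author{Claude}
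\date{Autonomous unpublished manuscript}

\begin{abstract}
Bell, Rogalski, and Sierra proved the Dixmier-Moeglin equivalence for twisted homogeneous coordinate rings of curves and surfaces, and for the corresponding skew and skew-Laurent extensions of finite GK-dimension. We give a short proof of their theorem which uses no classification, either of surfaces or of birational maps. The key point is that a sequence of Lefschetz numbers which grows at most polynomially is bounded.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a noetherian algebra over a field $k$. A first step toward the representation theory of $A$ is to decide which of its prime ideals are primitive, and the work of Dixmier and Moeglin on enveloping algebras suggests two tests. A prime $P$ is \emph{locally closed} if the intersection of the primes strictly containing $P$ is larger than $P$. It is \emph{rational} if the Goldie quotient ring of $A/P$ has center algebraic over $k$. When the primitive, locally closed, and rational primes coincide, $A$ satisfies the \emph{Dixmier-Moeglin (DM)-equivalence}.

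The algebras considered here come from automorphisms of schemes. Let $\sigma$ be an automorphism of a projective $k$-scheme $X$, let $\mc{L}$ be an invertible sheaf, and write $\mc{L}_n = \bigotimes_{i=0}^{n-1} (\sigma^i)^*\mc{L}$. The \emph{twisted homogeneous coordinate ring} $B(X,\mc{L},\sigma)$ is $\bigoplus_{n \geq 0} \HB^0(X,\mc{L}_n)$, where the product of $a$, of degree $m$, with $b$ is $a \otimes (\sigma^m)^*b$. The sheaf $\mc{L}$ is \emph{$\sigma$-ample} if, for each coherent $\mc{F}$, the higher cohomology of $\mc{F} \otimes \mc{L}_n$ vanishes for $n \gg 0$. Our purpose is to give a simpler proof of the following theorem of Bell, Rogalski, and Sierra \cite[Theorem 1.1]{BRS}.

\begin{theorem}
\label{main-thm}
Suppose that $k$ is uncountable, algebraically closed, and of characteristic $0$. The DM-equivalence holds for each of the following algebras $A$:
\begin{enumerate}
\item $A = B(X,\mc{L},\sigma)$, where $X$ is a projective scheme with $\dim X \leq 2$ and $\mc{L}$ is $\sigma$-ample;
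\item $A = S[t;\sigma]$ or $A = S[t,t^{-1};\sigma]$, where $\sigma$ is an automorphism of a finitely generated commutative $k$-algebra $S$ with $\dim S \leq 2$, provided that $\GK A < \infty$.
\end{enumerate}
\end{theorem}

The substance of the theorem is geometric. Let $\tau$ be an automorphism of an integral quasi-projective scheme $Y$, acting on $K = k(Y)$ by $\tau(u) = u \circ \tau$. A closed subset is \emph{periodic} if some positive power of $\tau$ maps it onto itself. We say that $\tau$ has \emph{polynomial growth} if $K$ is generated as a field by a finite-dimensional $k$-subspace $V \ni 1$ such that $\dim_k V\tau(V) \cdots \tau^n(V)$ is bounded by a polynomial in $n$.

\begin{theorem}
\label{geom-thm}
Let $k$ be algebraically closed of characteristic $0$. If $\dim Y \leq 2$, $\tau$ has polynomial growth, and $K^{\tau} = k$, then the union of the proper periodic closed subsets of $Y$ is not dense.
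\end{theorem}

The earlier proofs go by cases. In \cite{BRS}, Rogalski's theory of growth \cite{Ro} places $\tau$ in the Diller-Favre classification \cite[Theorem 0.2]{DF}. In two of the resulting cases there is an invariant fibration, whose existence in the elliptic case goes back to Gizatullin \cite{Gi}. The third case needs a theorem of Dolgachev on automorphism groups, which is proved using the classification of surfaces. Periodic curves are controlled by the Mordell-Weil-N\'eron-Severi theorem. A later route to the geometric statement, recorded by Bell and Ghioca \cite{BeGh}, combines theorems of Cantat \cite{Ca} and Xie \cite[Theorem 1.1]{Xi}; the relevant part of Xie's theorem again rests on the Diller-Favre classification.

We replace the case analysis by one count, and construct no fibration or algebraic group. Work on a suitable smooth projective model of $K$, and replace $\tau$ by a power. Up to an additive constant, the Lefschetz number of $\tau^n$ is then at least the number of its isolated fixed points and at most twice its degree. The Lefschetz numbers therefore grow at most polynomially. By the trace formula they have the form $\sum_i m_i \alpha_i^n$ with \emph{constant} coefficients $m_i$, so they are bounded. Hence the number of isolated fixed points is bounded too. The geometry used is that of point blowups on surfaces, together with two standard formulas of intersection theory.

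We now describe the sections and the sources of their ideas. Section~\ref{ring-sec} reduces Theorem~\ref{main-thm} to Theorem~\ref{geom-thm}. It uses the dichotomy between PI and simple graded quotient rings as in \cite{BRS}, but passes directly from rational to locally closed, with no counting of height one primes. Section~\ref{divisor-sec} shows that there are finitely many periodic divisors. This result is due to \cite[Theorem 5.7]{BRS} and to Cantat \cite{Ca}, and our proof is a version of Cantat's argument with logarithmic forms, which follows Jouanolou and Ghys. Section~\ref{growth-sec} proves directly the one implication we need from \cite{Ro}, by the familiar device of doubling degrees.

Section~\ref{point-sec} contains the count. The model used there is the algebraically stable model of \cite[Theorem 0.1]{DF}; we include its short construction, following Diller and Favre and Birkett \cite{Bi}. Fixed point formulas that allow curves of fixed points are due to Saito \cite{Sa}, and Iwasaki and Uehara \cite{IU} studied the multiplicities of such curves under iteration. These formulas were used in \cite{IU, Xi} to count periodic points when the degrees grow exponentially. Closest to Lemmas~\ref{ineq-lem} and \ref{mult-lem} is the recent work of Li \cite{Li}. Li bounds isolated periodic points in terms of degrees and, for birational surface maps of exponential growth, compares their number with the Lefschetz number by combining Cantat's theorem with a bound on the multiplicities of fixed curves. What we add is the observation that under polynomial growth such a comparison gives finiteness, and so makes the classification unnecessary. All of the lemmas just mentioned are proved below.

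\section{Rational primes and invariant subschemes}
\label{ring-sec}

\begin{standing-hypothesis}
From now on $k$ is algebraically closed of characteristic $0$. Its cardinality plays no role until Section~\ref{summary-sec}.
\end{standing-hypothesis}

In this section $A$ is one of the algebras of Theorem~\ref{main-thm}, but the dimension may be arbitrary. In case (2) put $X = \spec S$ and $\mc{L} = \mc{O}_X$. Then in every case $A = \bigoplus_n \HB^0(X,\mc{L}_n)$, with $n$ running over $\mb{N}$ or $\mb{Z}$. A $\sigma$-invariant closed subscheme $Z$ with ideal sheaf $\mc{I}_Z$ gives a graded ideal $I_Z = \bigoplus_n \HB^0(X,\mc{I}_Z \otimes \mc{L}_n)$. We use two standard facts.
\begin{enumerate}
\item[(a)] $A$ is noetherian and $\GK A < \infty$. If $\mc{F}$ is coherent and $n \gg 0$, then $\mc{F} \otimes \mc{L}_n$ is globally generated and has no higher cohomology.
\item[(b)] Every graded ideal of $A$ agrees with some $I_Z$ in all large degrees.
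\end{enumerate}
In case (1), see \cite{AV, Ke} for (a), and \cite[Theorem 3.12]{AV} and \cite[Lemma 4.4]{AS} for (b). In case (2), (a) is clear. As for (b), a graded ideal $\bigoplus \mf{a}_n t^n$ has $\mf{a}_n + \sigma(\mf{a}_n) \subseteq \mf{a}_{n+1}$. Since $S$ is noetherian, the $\mf{a}_n$ stabilize at an ideal $\mf{a}$ with $\sigma(\mf{a}) = \mf{a}$.

We first recall how the graded quotient ring of $A/I_Z$ is obtained.

\begin{lemma}
\label{quotient-lem}
Let $Z$ be a nonempty reduced invariant closed subscheme whose components are permuted cyclically by $\sigma$. Let $R$ be the product of their function fields. Then $\overline{A} = A/I_Z$ is a graded subring of $Q = R[t,t^{-1};\sigma]$, and the following hold.
\begin{enumerate}
\item Given a finite set $\Sigma \subseteq Q$, for every $e \gg 0$ there is $b \in \overline{A}_e$, invertible in $Q$, with $\Sigma b \subseteq \overline{A}$.
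\item If $\sigma$ has infinite order on $R$, then each nonzero ideal of $\overline{A}$ contains nonzero homogeneous elements of all large degrees.
\end{enumerate}
\end{lemma}

\begin{proof}
The embedding comes from trivializing $\mc{L}$ at the generic points of $Z$.

(1) We may assume that the elements of $\Sigma$ are homogeneous. Choose an ideal sheaf $\mc{D} \subseteq \mc{O}_Z$, nonzero at each generic point, which clears their denominators. Thus if $x \in \Sigma$ has degree $j$ and $b$ is a section of $\mc{D} \otimes \mc{L}_e$, then $xb$ is a regular section of $\mc{L}_{j+e}|_Z$. For $e \gg 0$, fact (a) shows that $b$ and $xb$ lift to $X$. It also shows that a general $b$ is nonzero at each generic point of $Z$, and so is invertible in $Q$.

(2) By (1), $Q$ is a right Ore localization of the noetherian ring $\overline{A}$. So if $J$ is a nonzero ideal of $\overline{A}$, then $JQ$ is an ideal of $Q$ \cite[Proposition 2.1.16]{MR}. The ring $Q$ is simple, because $R$ has no nontrivial invariant ideals and $\sigma$ has infinite order \cite[Theorem 1.8.5]{MR}. Write $1 = \sum a_i x_i$ with $a_i \in J$ and $x_i \in Q$. Any $b$ given by (1) for $\Sigma = \{x_i\}$ lies in $J$.
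\end{proof}

\begin{proposition}
\label{reduction-prop}
Suppose that $A$ has a rational prime which is not locally closed. Then some positive power of $\sigma$ restricts to an automorphism $\tau$ of an integral closed subscheme $Y \subseteq X$ such that
\begin{enumerate}
\item $\tau$ has polynomial growth;
\item $k(Y)^{\tau} = k$; and
\item the union of the proper periodic closed subsets of $Y$ is dense.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $A_+$ be the ideal generated by the elements of positive degree, and consider any prime $P \not\supseteq A_+$. By (b), the largest graded ideal inside $P$ agrees in large degree with $I_{Z(P)}$ for some invariant subscheme $Z(P)$. Since $P$ is prime and $P \not\supseteq A_+$, a graded ideal lies in $P$ as soon as its components of large degree do. Together with global generation, this shows that for every invariant closed subscheme $T$,
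\begin{equation}
\label{support-eq}
I_T \subseteq P \iff Z(P) \subseteq T.
\end{equation}
In particular $Z(P)$ is nonempty. Moreover, if a product of two invariant ideal sheaves lies in $\mc{I}_{Z(P)}$, then by primeness so does one of the factors. Hence $Z(P)$ is reduced, and $\sigma$ permutes its components cyclically.

Now let $P$ be rational but not locally closed. Then $A/P$ is not PI. Otherwise Posner's theorem would make its quotient ring finite-dimensional over its center $k$, and $P$ would be maximal. As $A/A_+$ is commutative, $P \not\supseteq A_+$. Put $Z = Z(P)$, and let $R$ and $Q$ be as in Lemma~\ref{quotient-lem}. The ring $A/P$ is a factor of a subring of $Q$, so $Q$ is not PI, and therefore $\sigma$ has infinite order on $R$. Lemma~\ref{quotient-lem}(2) now shows that $P = I_Z$. It also shows that each prime $P' \supsetneq P$ either contains $A_+$ or has $Z(P') \subsetneq Z$.

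Let $Y$ be a component of $Z$. Choose $x_0 = 1, x_1, \dots, x_r \in R$ whose images generate the field $k(Y)$, and let $V$ be the span of these images. Take $b$ as in Lemma~\ref{quotient-lem}(1), with all $x_i b \in A/P$, of a degree $e$ divisible by the number of components of $Z$. Set $\tau = \sigma^e|_Y$.

(1) We have
\[
(x_{i_0}b)(x_{i_1}b) \cdots (x_{i_n}b) = x_{i_0}\, \sigma^e(x_{i_1}) \cdots \sigma^{en}(x_{i_n})\, b^{n+1}.
\]
Since $\GK A < \infty$, these products span a space whose dimension is polynomially bounded in $n$. Cancel $b^{n+1}$ and project to $k(Y)$ to get the same bound for $V\tau(V) \cdots \tau^n(V)$.

(2) The ring $R^{\sigma}$ is central in the Goldie quotient ring of $A/P$, so $R^{\sigma} = k$. An element $u \in k(Y)^{\tau}$, extended by zero to an element of $R$, is a root of $\prod_{i=0}^{e-1} (z - \sigma^i(u)) \in R^{\sigma}[z] = k[z]$. Thus $u$ is constant on $Y$.

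(3) Suppose that a closed set $Y_0 \subsetneq Y$ contains all proper periodic closed subsets of $Y$. A proper invariant closed subset of $Z$ meets $Y$ in a proper $\tau$-invariant subset, and so lies in $\bigcup_{i=0}^{e-1} \sigma^i(Y_0) \neq Z$. The closure $T$ of the union of all proper invariant closed subsets of $Z$ is therefore invariant and different from $Z$. Give $T$ its reduced structure. By \eqref{support-eq}, the ideal $I_T A_+$ lies in every prime $P' \supsetneq P$ but not in $P$. So $P$ is locally closed, a contradiction.
\end{proof}

\section{Periodic divisors}
\label{divisor-sec}

This section and the next two prove Theorem~\ref{geom-thm}.

\begin{notation}
Let $\tau$ be an automorphism of an integral quasi-projective scheme $Y$, and let $K = k(Y)$. A \emph{model} is a smooth projective variety $M$ with function field $K$. We write $f : M \dra M$ for the birational map induced by $\tau$, and $U$ for a dense open set common to $Y$ and $M$. The set $U$ need not be invariant.
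\end{notation}

\begin{lemma}
\label{divisor-lem}
If $K^{\tau} = k$, then $Y$ has only finitely many periodic prime divisors.
\end{lemma}

\begin{proof}
The $\tau$-invariant rational $1$-forms make up a finite-dimensional $k$-space. Indeed, take a maximal $K$-linearly independent family of them, which has at most $\dim Y$ members. Any invariant form is a $K$-linear combination of this family. The coefficients are unique, hence invariant, hence in $k$.

Fix a model $M$, put $U' = U \cap \tau^{-1}(U)$, and let $E$ be the sum of the prime divisors of $M$ which miss $U'$. Suppose that $Y$ has infinitely many finite orbits of prime divisors. Discard the finitely many orbits with a member missing $U$. Summing over each remaining orbit and taking closures in $M$, we get nonzero reduced divisors $D_1, D_2, \dots$ on $M$, with no common components, such that $\tau^*D_i = D_i$ on $U'$.

Let $\Theta$ be the space of rational $1$-forms $\omega$ for which there are scalars $a_i$, almost all zero, such that locally on $M$
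\[
\omega = \sum_i a_i \frac{dz_i}{z_i} + (\text{a regular form}),
\]
where $z_i$ is a local equation of $D_i$. Given $(a_i)$, the local forms $\sum a_i \, dz_i/z_i$ differ on overlaps by regular forms. The resulting \v{C}ech class in $\HB^1(M,\Omega^1_M)$ is linear in $(a_i)$, and $\omega$ exists when this class vanishes. Since $\HB^1(M,\Omega^1_M)$ is finite-dimensional and $\omega$ determines its residues $a_i$, the space $\Theta$ is infinite-dimensional.

For $\omega \in \Theta$, the form $f^*\omega - \omega$ is regular on $U'$. It also has at most a simple pole along any prime divisor of $M$. This is because $f$ is defined at the generic point of that divisor, and there both $\omega$ and $f^*\omega$ are $k$-linear combinations of regular forms and logarithmic derivatives. So $f^* - 1$ maps $\Theta$ into the finite-dimensional space $\HB^0(M,\Omega^1_M(E))$. Its kernel is an infinite-dimensional space of invariant forms, a contradiction.
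\end{proof}

\section{Growth of degrees}
\label{growth-sec}

For the lemmas of this section and the next, $Y$ is a surface. Let $H$ be a hyperplane section of a model $M$. A \emph{resolution} of a birational map $g : M \dra M$ is a smooth projective surface $W$ with birational morphisms $p, q : W \to M$ such that $q = gp$. The number $\deg g = p^*H \cdot q^*H$ does not depend on the resolution.

\begin{lemma}
\label{growth-lem}
If $\tau$ has polynomial growth, then on any model $\deg f^n$ is bounded by a polynomial in $n$.
\end{lemma}

\begin{proof}
For a finite-dimensional subspace $F \subseteq K$, let $E$ be the least effective divisor with $F \subseteq \HB^0(M,\mc{O}(E))$, and put $h(F) = H \cdot E$. Write $h(u) = h(k + ku)$ for $u \in K$. Then $h$ is monotone, $h(u) = h(F)$ for general $u \in F$, and
\begin{equation}
\label{height-eq}
h(FF') \leq h(F) + h(F'), \qquad h(v^{-1}F) \leq h(F) \quad \text{for } 0 \neq v \in F.
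\end{equation}
The last inequality holds because the poles of $v^{-1}F$ are bounded by the effective divisor $E + \divi(v)$, which is linearly equivalent to $E$.

Let $V$ be as in the definition of polynomial growth, and put $d_n = h(\tau^n V) \geq 1$. Any finite-dimensional $F$ lies in $v^{-1}V^c$ for some $c \geq 1$ and $0 \neq v \in V^c$. Then \eqref{height-eq} gives $h(\tau^n F) \leq c\,d_n$ for all $n$. For $F = \HB^0(M,\mc{O}(H))$, a resolution of $f^n$ shows that $h(\tau^n F) = H \cdot p_*q^*H = \deg f^n$. So it suffices to bound $d_n$. Taking instead $F = \tau V$, we fix $c$ such that $d_{n+1} \leq c\,d_n$ for all $n$.

Given $n$ with $d_n \geq d_0$, define $s \geq 0$ by $(2c)^s d_0 \leq d_n < (2c)^{s+1} d_0$. For $0 \leq j \leq s$, let $n_j \leq n$ be the first index with $d_{n_j} \geq (2c)^j d_0$. Then $d_{n_j} \leq c(2c)^j d_0$, so $d_{n_{j+1}} \geq 2 d_{n_j}$; in particular the $n_j$ are distinct. Choose $u_j \in \tau^{n_j}V$ with $h(u_j) = d_{n_j}$, and put $F_j = \prod_{i \leq j} (k + ku_i)$. The sum $F_j = F_{j-1} + u_j F_{j-1}$ is direct. Otherwise $u_j$ would be a ratio of two elements of $F_{j-1}$, and \eqref{height-eq} would give $h(u_j) \leq \sum_{i<j} h(u_i) < h(u_j)$. Therefore
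\[
2^{s+1} = \dim_k F_s \leq \dim_k V\tau(V) \cdots \tau^n(V).
\]
The right side is polynomially bounded in $n$, and hence so is $d_n < d_0\,(2^{s+1})^{\log_2(2c)}$.
\end{proof}

\section{Periodic points}
\label{point-sec}

For a birational self-map $g$ of a model $M$, let $I(g)$ be the finite set where $g$ is undefined, and let $\Gamma_g \subseteq M \times M$ be the closure of its graph. The \emph{Lefschetz number} of $g$ is the intersection number $\Lambda(g) = \Gamma_g \cdot \Delta$ with the diagonal. We begin by choosing the model.

\begin{lemma}
\label{trace-lem}
There are a model $M$, finitely many complex numbers $\alpha_i$, and integers $m_i$ such that $\Lambda(f^n) = \sum_i m_i \alpha_i^n$ for all $n \geq 1$.
\end{lemma}

\begin{proof}
In a resolution $(W,p,q)$ of $f$, the morphism $p$ is a composition of $\rho(W) - \rho(M)$ point blowups, where $\rho$ is the Picard number. Choose the model and the resolution to minimize this difference. Then $p$ is an isomorphism over $M \setminus I(f)$, since blowups over that set could be omitted. We claim that
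\begin{equation}
\label{stable-eq}
I(f^{-n}) \cap I(f) = \emptyset \quad \text{for all } n \geq 1.
\end{equation}

If not, following a backward orbit gives points $y_0, \dots, y_r$, with $r \geq 0$, such that $y_0 \in I(f)$, $y_r \in I(f^{-1})$, and $f^{-1}$ is defined at $y_{i-1}$ with value $y_i$ for $1 \leq i \leq r$. Take $r$ minimal. Then the $y_i$ are distinct, and $y_1, \dots, y_r \notin I(f)$. So for $i \geq 1$ the map $f$ is a local isomorphism at $y_i$. Thus $p$ and $q$ identify a neighborhood of $w_i = p^{-1}(y_i)$ with neighborhoods of $y_i$ and $y_{i-1}$ respectively.

Let $M'$ be the blowup of $M$ at $y_0, \dots, y_r$, and let $W'$ be the blowup of $W$ at $w_1, \dots, w_r$. Since $p^{-1}$ is undefined at $y_0$, the morphism $p$ factors through the blowup of $y_0$ \cite[Proposition V.5.3]{Ha}. Likewise $q$ factors through the blowup of $y_r$. Hence both $p$ and $q$ lift to morphisms $W' \to M'$. But $\rho(W') - \rho(M') = \rho(W) - \rho(M) - 1$. This contradiction proves \eqref{stable-eq}.

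Now consider the intersection $(\Gamma_{f^n} \times M) \cap (M \times \Gamma_f)$ in $M^3$. Its projection to the middle factor is an isomorphism away from the finite set $I(f^{-n}) \cup I(f)$. By \eqref{stable-eq}, the fibers over that set have dimension at most $1$. So the intersection has exactly one component of dimension $2$ and none of larger dimension. This component has multiplicity one and projects birationally onto $\Gamma_{f^{n+1}}$. In other words, $\Gamma_f \circ \Gamma_{f^n} = \Gamma_{f^{n+1}}$ as correspondences \cite[Section 16.1]{Fu}.

Let $\phi_j$ be the endomorphism of the $\ell$-adic cohomology group $\HB^j(M,\mb{Q}_{\ell})$ induced by $\Gamma_f$. (Singular cohomology will do if $k = \mb{C}$.) Then $\Gamma_{f^n}$ induces $\phi_j^n$, and the Lefschetz trace formula for correspondences \cite[Proposition 1.3.6]{Kl} reads
\[
\Lambda(f^n) = \sum_j (-1)^j \tr(\phi_j^n).
\]
To finish, embed in $\mb{C}$ the field generated over $\mb{Q}$ by the eigenvalues of the $\phi_j$.
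\end{proof}

Next we relate Lefschetz numbers to fixed points. For $g \neq \mathrm{id}$, consider the fixed subscheme of the morphism $g : M \setminus I(g) \to M$. Its one-dimensional components, with their multiplicities, define an effective divisor $D(g)$ on $M$. Let $N(g)$ be the number of fixed points outside $\supp D(g)$, and let $K_M$ be a canonical divisor.

\begin{lemma}
\label{ineq-lem}
If $g \neq \mathrm{id}$ and $D = D(g)$, then
\[
N(g) - D^2 \ \leq\ \Lambda(g) + K_M \cdot D \ \leq\ 2H^2 + 2\deg g.
\]
\end{lemma}

\begin{proof}
Take a resolution $(W,p,q)$ of $g$, blown up enough that the subscheme $G = (p,q)^{-1}(\Delta)$ of $W$ is a divisor, possibly empty. Since $p$ is an isomorphism over all but finitely many points, $p_*G = D$. The normal bundle of $\Delta$ is $T_M$, and the Segre class of $G$ in $W$ is $[G] - G \cdot [G]$. So the basic formula for an intersection product \cite[Proposition 6.1(a), Theorem 6.2(a)]{Fu} gives
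\[
\Lambda(g) = \deg \{ c(p^*T_M) \cap s(G,W) \}_0 = -p^*K_M \cdot G - G^2.
\]
The middle term in the lemma is therefore $-G^2$.

Write $G = p^*D + \sum_x E_x$, where $E_x$ is a divisor supported on the fiber $p^{-1}(x)$. These summands are mutually orthogonal, so $-G^2 = -D^2 - \sum_x E_x^2$. The intersection form is negative definite on exceptional divisors, so $-E_x^2 \geq 1$ whenever $E_x \neq 0$. If $x$ is a fixed point outside $\supp D$, then $G$ meets $p^{-1}(x)$ while $p^*D$ does not, and hence $E_x \neq 0$. This proves the first inequality.

For the second, put $H' = p^*H + q^*H$. In homogeneous coordinates $\Delta$ is cut out by the bilinear forms $x_iy_j - x_jy_i$, so $H' - G$ is base point free. As $H' \cdot G \geq 0$, we obtain $0 \leq (H' - G)^2 \leq (H')^2 + G^2$. Finally, $(H')^2 = 2H^2 + 2\deg g$.
\end{proof}

It remains to see that the terms involving $D$ can be made constant.

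\begin{lemma}
\label{mult-lem}
If $K^{\tau} = k$, then $f$ has infinite order, and some iterate $g = f^m$ satisfies $D(g^n) = D(g)$ for all $n \geq 1$.
\end{lemma}

\begin{proof}
The order is infinite because $K$ is not algebraic over $K^{\tau}$. An irreducible curve $C \subseteq M$ fixed pointwise by an iterate of $f$ either misses $U$ or determines a periodic curve in $Y$. By Lemma~\ref{divisor-lem} there are finitely many such $C$, so one iterate $g$ fixes them all pointwise. No other curve occurs in any $D(g^n)$.

For each such $C$, the map $g^*$ acts on the discrete valuation ring $(\mc{O}_{M,C},\mf{m})$, and acts trivially on its residue field $k(C)$. It thus acts on $\mf{m}/\mf{m}^2$ as multiplication by some $\lambda \in k(C)$. Replacing $g$ by a power, we may assume that each of these finitely many $\lambda$ is either $1$ or not a root of unity.

The multiplicity $\nu \geq 1$ of $C$ in $D(g)$ is the least valuation of $g^*u - u$ for $u \in \mc{O}_{M,C}$. Since $g^*$ acts on $\mf{m}^{\nu}/\mf{m}^{\nu+1}$ by $\lambda^{\nu}$,
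\[
(g^n)^*u - u = \sum_{i=0}^{n-1} (g^i)^*(g^*u - u) \equiv \big(1 + \lambda^{\nu} + \dots + \lambda^{(n-1)\nu}\big)(g^*u - u) \pmod{\mf{m}^{\nu+1}}.
\]
The first factor on the right is nonzero, by our assumption on $\lambda$ and because $k$ has characteristic $0$. So $C$ has multiplicity $\nu$ in $D(g^n)$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{geom-thm}]
The irreducible components of a periodic closed subset are periodic. By Lemma~\ref{divisor-lem}, then, we need only show that the periodic points are not dense when $\dim Y = 2$.

Choose $M$ as in Lemma~\ref{trace-lem} and $g = f^m$ as in Lemma~\ref{mult-lem}, and put $D = D(g)$. After collecting terms, $\Lambda(g^n) = \sum_i c_i \beta_i^n$ with distinct $\beta_i \in \mb{C}$ and nonzero integers $c_i$. Lemma~\ref{ineq-lem} gives
\begin{equation}
\label{sandwich-eq}
0 \ \leq\ N(g^n) \ \leq\ \Lambda(g^n) + K_M \cdot D + D^2 \ \leq\ 2H^2 + D^2 + 2\deg g^n.
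\end{equation}
By Lemma~\ref{growth-lem}, $|\Lambda(g^n)|$ is therefore bounded by a polynomial in $n$. So the series
\[
\sum_{n \geq 1} \Lambda(g^n) z^n = \sum_i \frac{c_i \beta_i z}{1 - \beta_i z}
\]
converges for $|z| < 1$, which forces $|\beta_i| \leq 1$ for all $i$. Hence $\Lambda(g^n)$ is bounded, and by \eqref{sandwich-eq} so is $N(g^n)$.

Any finite set of $\tau$-periodic points in $U \setminus \supp D$ is fixed pointwise by a single $\tau^{mn}$. The map $g^n$ is then defined at these points and fixes them, so there are at most $N(g^n)$ of them. Thus the dense open subset $U \setminus \supp D$ of $Y$ contains only finitely many periodic points.
\end{proof}

\section{The main theorem and an example}
\label{summary-sec}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
The algebra $A$ is noetherian and of countable dimension over the uncountable field $k$, so it satisfies the Nullstellensatz. Consequently its locally closed primes are primitive and its primitive ideals are rational \cite[Lemma II.7.15, Proposition II.7.16]{BG}. If some rational prime were not locally closed, Proposition~\ref{reduction-prop} would produce a pair $(Y,\tau)$ with $\dim Y \leq 2$ contradicting Theorem~\ref{geom-thm}.
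\end{proof}

\begin{example}
Lorenz \cite{Lo} showed that the DM-equivalence fails for $S[t,t^{-1};\sigma]$ when $S = k[u^{\pm 1},v^{\pm 1}]$, $\sigma(u) = u^2v$, and $\sigma(v) = uv$. Here $\sigma^n$ has $\beta^n + \beta^{-n} - 2$ fixed points on the torus, where $\beta = (3+\sqrt{5})/2$. There are no nonconstant invariant rational functions, so \eqref{sandwich-eq} still holds. The one step of our proof that is lost is Lemma~\ref{growth-lem}, and the Lefschetz numbers grow exponentially.
\end{example}

Bell, Rogalski, and Sierra conjecture that Theorem~\ref{main-thm}(1) holds in every dimension \cite[Conjecture 8.5]{BRS}. Sections~\ref{ring-sec} and \ref{divisor-sec} place no restriction on the dimension, which suggests the following.

\begin{question}
Let $\tau$ be an automorphism of polynomial growth of a smooth projective threefold, with no nonconstant invariant rational function. Is the total contribution to $\Lambda(\tau^n)$ of the positive-dimensional connected components of the fixed scheme bounded below, independently of $n$?
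\end{question}

\end{document}
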